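\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix,curve]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UHF}{\mathcal{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dim}{\operatorname{Dim}}
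\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{Traces and the Index Pairing for Semiprojective $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L05, 46L80, 19K33}

\begin{abstract}
We show that the index pairing of a weakly semiprojective $C^*$-algebra is tied to its traces: on $K_0$, any trace can be moved both ways along any index map of the quotient on which it is faithful. No approximation by matrices is assumed. It follows that for a unital nuclear weakly semiprojective $C^*$-algebra, the values of the tracial states on finitely many $K_0$-classes fill out a polytope. Without nuclearity, a simple weakly semiprojective $C^*$-algebra with a tracial state and the UCT has $K_0$-group of rank at most one, and is a matrix algebra if it has real rank zero. We finish by proving that a coarsely embeddable group with weakly semiprojective full $C^*$-algebra has no rational homology in positive even degrees.
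\end{abstract}

\maketitle

\section{Introduction}

Semiprojectivity was introduced by Blackadar \cite{Bla85} as the noncommutative form of being an absolute neighborhood retract. It implies weak semiprojectivity, which says that approximate solutions of the defining relations of a $C^*$-algebra lie near exact ones \cite{Lor,EL}. The Cuntz-Krieger algebras \cite{CK} were among the first examples.

In \cite{Tom} Tomforde identified $\ext(C^*(G))$ with $\coker(A_G-I)$ for a row-finite graph $G$ without sinks in which loops have exits. He used this to find a transitive graph whose $C^*$-algebra is not semiprojective. His argument attaches a sink far out in the graph and uses an index to show that this small change cannot be undone. For purely infinite simple nuclear algebras with the UCT, $K$-theory is now known to decide the matter: by work of Szyma\'nski \cite{Szy}, Spielberg \cite{Spi} and Enders \cite{End}, such an algebra is semiprojective exactly when its $K$-theory is finitely generated.

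Much less is known in the presence of a trace. In particular, it is not known whether an infinite-dimensional simple semiprojective $C^*$-algebra can have one. Most known obstructions come from approximate representations on finite-dimensional spaces. For instance, a weakly semiprojective MF algebra is residually finite-dimensional (see \cite{HL} for applications), and with \cite{TWW} this rules out the nuclear examples with the UCT. The $K$-theoretic obstructions of Eilers, Loring and Pedersen \cite{ELP} and of Dadarlat \cite{Dad} are also built from matrices. But a simple $C^*$-algebra with a trace need not be MF, as a consequence of \cite{JNVWY}, and then there are no such approximate representations to work with.

Here we carry out an index argument inside $\mathrm{II}_1$ factors. We use homomorphisms $K_0(E)\to\R$ that we call \emph{index maps} (Definition~\ref{indexdef}). They include the pairings with even Fredholm modules, all homomorphisms to $\Q$ when $E$ satisfies the UCT, and all tracial states when $E$ is nuclear. We write $\tau(x)$ for the value of a trace $\tau$ on a $K_0$-class $x$. Our main results are as follows.

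\begin{theorem*}
Let $A$ be a separable unital weakly semiprojective $C^*$-algebra that has a tracial state, and let $x_1,\dots,x_d\in K_0(A)$.
\begin{enumerate}
\item If $\tau$ is a tracial state and $f$ is an index map of the quotient $\pi_\tau(A)$, then there are $t>0$ and positive traces $\sigma^\pm$ on $A$ with
$$\sigma^\pm(x_i)=\tau(x_i)\pm tf(x_i)\qquad(1\le i\le d).$$
\item If $A$ is nuclear, or if its quotients satisfy the UCT, then
$$\{(\tau(x_1),\dots,\tau(x_d)):\tau\text{ a tracial state on }A\}$$
is a polytope. In the second case its vertices are rational.
\item If $A$ is simple and satisfies the UCT, then $K_0(A)$ has rank one and $A$ contains a minimal projection. If $A$ also has real rank zero, it is a matrix algebra.
\end{enumerate}
\end{theorem*}

For the $C^*$-algebra of a finite graph, the polytope in (2) is cut out by the finitely many Cuntz-Krieger relations. The theorem says that stability of relations alone forces the same finiteness on every nuclear $C^*$-algebra. To see what this excludes, let $G$ be the graph
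$$\xymatrix@R=1.4pc{
a_1\ar[r]\ar[d]^{(1)} & a_2\ar[r]\ar[d]^{(2)} & a_3\ar[r]\ar[d]^{(3)} & \cdots\\
w_1 & w_2 & w_3 & \cdots\\
b_1\ar[r]\ar[u] & b_2\ar[r]\ar[u] & b_3\ar[r]\ar[u] & \cdots
}$$
with $n$ edges from $a_n$ to the sink $w_n$. Then $C^*(G)$ is residually finite-dimensional and $\ext(C^*(G))=0$. Nevertheless it is not weakly semiprojective, because the values of its traces at $a_1$ and $b_1$ do not generate a closed cone (Example~\ref{graphex}).

Part (1) also applies to groups. Dadarlat \cite{Dad} showed that rational cohomology in a positive even degree obstructs matricial stability for MF groups with a $\gamma$-element, and Dadarlat and Glebe \cite{DG} showed that real cohomology in degree two obstructs weak semiprojectivity of $C^*(\Gamma)$. We obtain the obstruction to weak semiprojectivity in every positive even degree for all groups that embed coarsely in Hilbert space, whether or not they are MF.

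We do not settle the question about simple algebras with a trace in full. Part (3) leaves open the algebras with very few projections, and those that fail the UCT; see Remark~\ref{open}.

The method is related to the stable existence theorems of classification theory \cite{DE}, which realize a $KK$-class as a difference of approximate morphisms by compressing a Cuntz pair with quasidiagonalizing projections. We make no compression. Instead we use excision of states \cite{AAP} to copy the whole Cuntz pair into a very small part of a given finite representation.

Sections~\ref{spprelim} and~\ref{indexprelim} collect preliminaries on semiprojectivity and on index maps. Part (1) is proved in \S\ref{moving} and part (2) in \S\ref{polytope}. Simple $C^*$-algebras, including the nonunital ones, and group $C^*$-algebras are treated in \S\ref{applications}.

\section{Semiprojectivity Preliminaries}\label{spprelim}

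Homomorphisms between $C^*$-algebras are $*$-homomorphisms and need not be unital. A \emph{positive trace} is a bounded positive tracial functional, and $T(A)$ is the set of tracial states of $A$. The GNS representation of $\tau$ is $\pi_\tau$. We write $A^+$ for $A$ with a new unit adjoined, even if $A$ is unital. A class in $K_0(A)$ and its image in the $K_0$-group of a quotient are denoted by the same letter.

\begin{definition}
A separable $C^*$-algebra $A$ is \emph{weakly semiprojective} if, for every sequence $(B_n)$ of $C^*$-algebras, every homomorphism $A\to\prod B_n/\bigoplus B_n$ lifts to a homomorphism $A\to\prod B_n$.
\end{definition}

Semiprojective $C^*$-algebras are weakly semiprojective, since $\bigoplus B_n$ is the closure of an increasing union of direct summands of $\prod B_n$. If $A$ is weakly semiprojective then so is $A^+$: lift the image of the unit to a projection and work in the resulting corner.

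Fix a free ultrafilter $\U$ on $\N$. A statement holds for \emph{most} $n$ if it holds on a set in $\U$. For $\mathrm{II}_1$ factors $M_n$, with normalized traces $\tr$, we let $\prod_\U M_n$ denote the ultraproduct taken in the \emph{operator norm}. Projections in matrices over it lift to sequences of projections, and lifts of equivalent projections have equal traces for most $n$. Hence there is a group homomorphism
$$\Dim:K_0\Big(\prod\nolimits_\U M_n\Big)\to\R^\N/\U,\qquad [(P_n)]\mapsto(\tr P_n)_n,$$
where two real sequences are identified if they agree for most $n$. Notice that $\Dim$ records traces exactly, however small they are.

\begin{lemma}\label{lifting}
Let $A$ be unital and weakly semiprojective, let $\phi:A\to\prod_\U M_n$ be a homomorphism, and let $X\subseteq K_0(A)$ be finite. For $x\in X$ let $(s_n(x))_n$ represent $\Dim\phi_*(x)$. Then for most $n$ there is a positive trace $\sigma_n$ on $A$ with $\sigma_n(x)=s_n(x)$ for all $x\in X$.
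\end{lemma}

\begin{proof}
We may assume that $X=\{[p_1],\dots,[p_d]\}$ for projections $p_i$ in matrices over $A$. Lift $\phi(p_i)$ to projections $(P_{i,n})_n$. If the conclusion is false, there is $S\in\U$ such that for $n\in S$ we have $\tr P_{i,n}=s_n([p_i])$ for all $i$, but no $\sigma_n$ exists.

Let $A_0$ be a countable dense $*$-subalgebra over $\Q[i]$ containing the entries of the $p_i$, and choose a representing sequence $(\phi_n(a))_n$ for each $\phi(a)$, $a\in A_0$. Since only countably many conditions are involved, there are $n_1<n_2<\cdots$ in $S$ such that the maps $\phi_{n_k}$ are asymptotically $*$-linear, multiplicative and contractive on $A_0$, and $\|\phi_{n_k}(p_i)-P_{i,n_k}\|\to0$. These maps define a homomorphism $A\to\prod_k M_{n_k}/\bigoplus_k M_{n_k}$. Let $(\psi_k)$ be a lift. For large $k$ the projection $\psi_k(p_i)$ is within distance less than $1$ of $P_{i,n_k}$, and so has the same trace. Then $\tr\circ\psi_k$ can serve as $\sigma_{n_k}$, a contradiction.
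\end{proof}

\section{Preliminaries on Index Maps}\label{indexprelim}

We refer to \cite{Bla} for $KK$-theory. A class $\kappa\in KK(E,C)$ is represented by a Cuntz pair, that is, by two homomorphisms $\phi_1,\phi_0:E\to M(\K\otimes C)$ whose difference takes values in $\K\otimes C$. The map $\kappa_*:K_0(E)\to K_0(C)$ is $(\phi_1)_*-(\phi_0)_*$, computed in the split extension of $E$ by $\K\otimes C$ that the pair determines. We write $\UHF$ for the universal UHF algebra, and identify $K_0(\UHF)$ with $\Q$ using the trace.

\begin{definition}\label{indexdef}
Let $E$ be a separable unital $C^*$-algebra. An \emph{index map} of $E$ is a homomorphism $f:K_0(E)\to\R$ of the form $f(x)=\gamma(\kappa_*x)$, where $C$ is a separable unital $C^*$-algebra, $\gamma\in T(C)$, $\kappa\in KK(E,C)$, and at least one of $E$ and $C$ is nuclear. We call $f$ \emph{rational} if one can take $C=\UHF$.
\end{definition}

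\begin{example}\label{indexex}
\begin{enumerate}
\item Taking $C=\C$ gives the pairing with an even Fredholm module.
\item If $E$ satisfies the UCT \cite{RS}, then $KK(E,\UHF)\to\operatorname{Hom}(K_0(E),\Q)$ is onto. So every homomorphism $K_0(E)\to\Q$ is a rational index map. If $E$ also has a tracial state, then $[1]$ has infinite order, and there is a rational index map with $f([1])=1$.
\item If $E$ is nuclear, every tracial state gives an index map: take $C=E$ and $\kappa=[\mathrm{id}]$.
\end{enumerate}
\end{example}

Let $\pi$ be a faithful unital representation of $E^+$ on a separable Hilbert space $\Hi$ whose range contains no nonzero compact operator. For a separable unital $C^*$-algebra $C$ put
$$\T_C:=\pi(E^+)\otimes1+\K(\Hi)\otimes C\ \subseteq\ M(\K(\Hi)\otimes C).$$
This is an extension of $E^+$ by $\K(\Hi)\otimes C$, split by $\pi\otimes1$. We use the splitting to write $K_0(\T_C)=K_0(E^+)\oplus K_0(C)$.

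\begin{lemma}\label{pair}
Suppose that $E$ or $C$ is nuclear. For $\kappa\in KK(E,C)$ and a finite set $X\subseteq K_0(E)$, there is a homomorphism $\phi:E\to\T_C$ with $\phi_*(x)=(x,\kappa_*x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
Abbreviate $\pi\otimes 1$ to $\pi$. Represent $\kappa$ by a Cuntz pair $(\phi_1,\phi_0)$ and extend $\phi_0$ unitally to $E^+$. Kasparov's absorption theorem \cite[Theorem 6]{Kas} applies because $E^+$ or $C$ is nuclear. It gives unitaries $u_m$ of Hilbert $C$-modules such that, for each $a\in E^+$, the elements $u_m(\phi_0\oplus\pi)(a)u_m^*-\pi(a)$ lie in $\K(\Hi)\otimes C$ and tend to $0$. Put
$$\phi=u_m(\phi_1\oplus\pi)u_m^*\qquad\text{and}\qquad\phi'=u_m(\phi_0\oplus\pi)u_m^*.$$
Both map $E$ into $\T_C$, and $(\phi,\phi')$ represents $\kappa$. Thus $\phi_*(x)-\phi'_*(x)=(0,\kappa_*x)$. For large $m$, the map $\phi'$ is close to $\pi$ on the finitely many projections needed to represent $X$. So $\phi'_*(x)=(x,0)$ for $x\in X$.
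\end{proof}

\section{Moving a Trace Along an Index Map}\label{moving}

Our aim is to show that an embedding of $E^+$ in an ultraproduct of $\mathrm{II}_1$ factors extends to $\T_C$ once the factors are enlarged. Let $R$ be the hyperfinite $\mathrm{II}_1$ factor. Given $\mathrm{II}_1$ factors $M_n$, put $L_n=M_n\bar\otimes R$, and regard $\bM=\prod_\U M_n$ as a subalgebra of $\bL=\prod_\U L_n$.

\begin{lemma}\label{excise}
Let $F\subseteq\bM$ be a separable $C^*$-subalgebra containing the unit, and let $\omega$ be a state of $F$. Then there is a nonzero projection $q\in\bL$ with $qaq=\omega(a)q$ for all $a\in F$.
\end{lemma}

\begin{proof}
By separability and the usual diagonal argument in an ultraproduct, it suffices to find, for a finite set $S\subseteq F$ and $\varepsilon>0$, a nonzero projection $q\in\bL$ with $\|q(a-\omega(a))q\|<\varepsilon$ for $a\in S$. By the Krein-Milman theorem we may therefore assume that $\omega=\sum_{k=1}^r\lambda_k\omega_k$ is a convex combination of pure states.

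Pure states can be excised \cite[Proposition 2.2]{AAP}: there is a positive $h_k\in F$ of norm one with $\|h_k(a-\omega_k(a))h_k\|<\varepsilon$ for $a\in S$. Lift $h_k$ to positive elements $h_{k,n}\in M_n$ of norm one. The spectral projection of $h_{k,n}$ for $[1-1/n,1]$ is nonzero. Choose nonzero subprojections $q_{k,n}$ of these whose traces do not depend on $k$. Then $q_k=(q_{k,n})_n\in\bM$ satisfies $q_kh_k=q_k$, and hence
$$\|q_k(a-\omega_k(a))q_k\|<\varepsilon\qquad(a\in S).$$
Since each $M_n$ is a factor, there are $v_k\in\bM$ with $v_k^*v_k=q_1$ and $v_kv_k^*=q_k$. Take matrix units $(e_{kl})_{k,l=1}^r$ in $R$ and set $v=\sum_k\lambda_k^{1/2}v_k\otimes e_{k1}\in\bL$. Then $v^*v=q_1\otimes e_{11}$ is a nonzero projection, and
$$v^*(a-\omega(a))v=\sum_k\lambda_k\,v_k^*(a-\omega_k(a))v_k\otimes e_{11}$$
has norm less than $\varepsilon$ for $a\in S$. So $q=vv^*$ will do.
\end{proof}

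\begin{proposition}\label{transplant}
Let $E$ be a separable unital $C^*$-algebra, and suppose that $E^+$ is unitally embedded in $\bM$. Let $\omega$ be a faithful state of $E^+$, and let $\pi=\pi_\omega\otimes1$ act on $\Hi=\Hi_\omega\otimes\ell^2$. Let $C$ be separable and unital, and let $\gamma\in T(C)$. Then there are $\mathrm{II}_1$ factors $N_n\supseteq M_n$ with the same unit, numbers $0<s_n\le1/n$, and a homomorphism $J:\T_C\to\bN:=\prod_\U N_n$ such that
$$J(\pi(a)\otimes1)=a\qquad\text{and}\qquad\Dim J_*(0,y)=(s_n\gamma(y))_n$$
for all $a\in E^+$ and $y\in K_0(C)$.
\end{proposition}

\begin{proof}
Take $q=(q_n)\in\bL$ from Lemma~\ref{excise}, with each $q_n$ a nonzero projection. Choose $n\times n$ matrix units $(f^n_{kl})$ in $q_nL_nq_n$ with $\sum_kf^n_{kk}=q_n$. For fixed $k$ and $l$ the sequence $(f^n_{kl})_n$ is defined for large $n$, so we obtain an infinite system of matrix units $(f_{kl})_{k,l\ge1}$ in $q\bL q$. Put $s_n=\tr f^n_{11}$.

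Let $\xi\in\Hi_\omega$ be the cyclic vector. By the Gram-Schmidt process there are $a_1=1,a_2,\ldots$ in $E^+$ such that the vectors $a_i\xi$ form an orthonormal basis of $\Hi_\omega$. Since $qa_i^*a_{i'}q=\delta_{ii'}q$, the elements $a_if_{kl}a_{i'}^*$ are matrix units. They define a homomorphism $j_0:\K(\Hi)\to\bL$. The identity $\|bq\|^2=\omega(b^*b)=\|b\xi\|^2$ shows that for $a\in E^+$,
$$aa_iq=\sum_{i'}\langle aa_i\xi,a_{i'}\xi\rangle\,a_{i'}q$$
with convergence in norm. Consequently
\begin{equation}\label{module}
a\,j_0(k)=j_0(\pi(a)k)\qquad(a\in E^+,\ k\in\K(\Hi)).
\end{equation}

Every finite von Neumann algebra with a faithful normal tracial state has a trace-preserving embedding in a $\mathrm{II}_1$ factor, for example its free product with $R$. So there are a $\mathrm{II}_1$ factor $N$ and a unital homomorphism $\iota:C\to N$ with $\tr\circ\iota=\gamma$. Put $N_n=L_n\bar\otimes N$. The constant copy of $N$ in $\bN$ commutes with $\bL$, so $j(k\otimes c)=j_0(k)\iota(c)$ defines a homomorphism $j:\K(\Hi)\otimes C\to\bN$. Define
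$$J(\pi(a)\otimes1+z)=a+j(z)\qquad(a\in E^+,\ z\in\K(\Hi)\otimes C).$$
This is well defined because $\pi$ is faithful and its range has no nonzero compact operators. It is multiplicative by \eqref{module} and its adjoint. Finally, let $e\in\K(\Hi)$ be the rank one projection with $j_0(e)=f_{11}$. If $p$ is a projection in a matrix algebra over $C$, then $j(e\otimes p)$ is represented by the projections $f^n_{11}\otimes\iota(p)$, whose traces are $s_n\gamma([p])$.
\end{proof}

It will be important to move a whole sequence of traces at once. For a sequence $(\tau_n)$ in $T(A)$, its \emph{limit quotient} is
$$E=A\big/\{a\in A:\lim\nolimits_\U\|\pi_{\tau_n}(a)\|=0\}.$$
The weak$^*$ limit $\lim_\U\tau_n$ factors through $E$, so $E$ has a tracial state. The limit quotient of a constant sequence $\tau$ is $\pi_\tau(A)$.

\begin{theorem}\label{move}
Let $A$ be unital and weakly semiprojective. Let $(\tau_n)$ be a sequence in $T(A)$ with limit quotient $E$, let $f$ be an index map of $E$, and let $X\subseteq K_0(A)$ be finite. Then there are numbers $0<t_n\le2/n$ such that for most $n$ there exist positive traces $\sigma_n^+$ and $\sigma_n^-$ on $A$ with
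$$\sigma_n^\pm(x)=\tau_n(x)\pm t_nf(x)\qquad(x\in X).$$
\end{theorem}

\begin{proof}
Choose $\mathrm{II}_1$ factors $M_n$ and homomorphisms $\rho_n:A\to M_n$ with $\tr\circ\rho_n=\tau_n/2$. Then $\rho_n$ and $\pi_{\tau_n}$ have the same kernel, so the image of $\rho=(\rho_n):A\to\bM$ is a copy of $E$. As $\rho(1)\ne1$, we may identify $E^+$ with $\rho(A)+\C1$.

Write $f=\gamma\circ\kappa_*$ with $\kappa\in KK(E,C)$, and take $\pi$, $J$ and $s_n$ from Proposition~\ref{transplant}. Applying Lemma~\ref{pair} to $\kappa$ and $-\kappa$ gives homomorphisms $\phi^\pm:E\to\T_C$ with $\phi^\pm_*(x)=(x,\pm\kappa_*x)$ for $x\in X$. The homomorphisms $J\circ\phi^\pm\circ\rho:A\to\bN$ therefore satisfy
$$\Dim(J\circ\phi^\pm\circ\rho)_*(x)=\big(\tfrac12\tau_n(x)\pm s_nf(x)\big)_n\qquad(x\in X).$$
Now apply Lemma~\ref{lifting}, double the resulting traces, and put $t_n=2s_n$.
\end{proof}

Taking a constant sequence gives part (1) of the theorem in the introduction, and with it the following.

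\begin{corollary}\label{infinitesimal}
Let $A$ be unital and weakly semiprojective, and suppose that $x\in K_0(A)$ is annihilated by every tracial state. Then $f(x)=0$ for every $\tau\in T(A)$ and every index map $f$ of $\pi_\tau(A)$. In particular, if $A$ satisfies the UCT and has a faithful tracial state, then $x$ is a torsion element.
\end{corollary}

\section{The Trace Polytope}\label{polytope}

For a unital $C^*$-algebra $A$ and a tuple $x=(x_1,\dots,x_d)$ in $K_0(A)$, we write $\tau(x)=(\tau(x_1),\dots,\tau(x_d))$, and similarly $f(x)$. The set
$$\Sigma(x):=\{\tau(x):\tau\in T(A)\}\subseteq\R^d$$
is compact and convex.

\begin{proposition}\label{extreme}
Let $A$ be unital and weakly semiprojective. Let $(\tau_n)$ be a sequence in $T(A)$ such that each $\tau_n(x)$ is an extreme point of $\Sigma(x)$, and let $f$ be an index map of its limit quotient. Then
$$f(x)=f([1])\,\tau_n(x)\qquad\text{for most }n.$$
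\end{proposition}

\begin{proof}
Put $c=f([1])$ and apply Theorem~\ref{move} to $X=\{[1],x_1,\dots,x_d\}$. For most $n$ we have $\sigma_n^\pm(1)=1\pm t_nc>0$, so the points
$$P^\pm=\frac{\tau_n(x)\pm t_nf(x)}{1\pm t_nc}$$
lie in $\Sigma(x)$. Moreover
$$\tau_n(x)=\frac{1+t_nc}{2}\,P^++\frac{1-t_nc}{2}\,P^-.$$
Extremality gives $P^+=\tau_n(x)$, which is the stated equation because $t_n>0$.
\end{proof}

\begin{theorem}\label{poly}
Let $A$ be unital and weakly semiprojective with $T(A)\neq\emptyset$, and let $x$ be a finite tuple in $K_0(A)$.
\begin{enumerate}
\item If $A$ is nuclear, then $\Sigma(x)$ is a polytope.
\item If every quotient of $A$ with a tracial state satisfies the UCT, then $\Sigma(x)$ is a polytope with rational vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
In either case Example~\ref{indexex} shows that every limit quotient has an index map $f$ with $f([1])=1$. Suppose that $\Sigma(x)$ has infinitely many extreme points, and choose $\tau_n\in T(A)$ so that the $\tau_n(x)$ are distinct extreme points. Proposition~\ref{extreme} gives $\tau_n(x)=f(x)$ for infinitely many $n$, which is absurd. Hence $\Sigma(x)$ is the convex hull of finitely many points.

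In case (2) we may take $f$ rational. If $\tau(x)$ is a vertex, the constant sequence $\tau$ gives $\tau(x)=f(x)\in\Q^d$.
\end{proof}

\begin{example}\label{graphex}
Let $G$ be the graph drawn in the introduction, with vertex projections $p_v$. It has no loops, so $C^*(G)$ is AF. Exactly $n^2+n+1$ paths end at $w_n$, and $C^*(G)$ acts on the space that they span. In this representation $p_{a_1}$ has rank $n$ and $p_{b_1}$ has rank $1$. Every vertex reaches a sink, so the sum of these representations is faithful by the Cuntz-Krieger uniqueness theorem. Thus $C^*(G)$ is residually finite-dimensional.

By \cite{DT}, $\ext(C^*(G))$ is the cokernel of the map that sends $y\in\prod_{G^0}\Z$ to the pair of sequences
$$\big(y(a_{n+1})+n\,y(w_n)-y(a_n)\big)_n,\qquad\big(y(b_{n+1})+y(w_n)-y(b_n)\big)_n.$$
Solving recursively shows that this map is onto, so $\ext(C^*(G))=0$.

Now let $A=C^*(G)^+$ and $x=([p_{a_1}],[p_{b_1}])$. The set $\Sigma(x)$ contains a positive multiple of $(n,1)$ for each $n$. If it were a polytope, the cone that it generates would be closed, and there would be $\tau\in T(A)$ with $\tau(p_{a_1})>0$ and $\tau(p_{b_1})=0$. The Cuntz-Krieger relations then give $\tau(p_{w_n})=0$ and $\tau(p_{a_n})=\tau(p_{a_1})$ for all $n$. This is impossible, since the $p_{a_n}$ are orthogonal. By Theorem~\ref{poly}, $C^*(G)$ is not weakly semiprojective.
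\end{example}

\section{Semiprojectivity of Simple Algebras and Group Algebras}\label{applications}

For a simple algebra all limit quotients are the same, and Proposition~\ref{extreme} becomes very restrictive.

\begin{theorem}\label{simple}
Let $A$ be a simple unital weakly semiprojective $C^*$-algebra, and let $\tau\in T(A)$.
\begin{enumerate}
\item Every index map $f$ of $A$ satisfies $f(x)=f([1])\,\tau(x)$ for all $x\in K_0(A)$.
\item If some rational index map is nonzero on $[1]$, then $\tau(K_0(A))\subseteq\frac1k\Z$ for some integer $k\ge1$, and $A$ contains a minimal projection. If in addition $A$ has real rank zero, then $A$ is a matrix algebra.
\item If $A$ satisfies the UCT, then the hypothesis of \textup{(2)} holds and $K_0(A)$ has rank one.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $x\in K_0(A)$ the set $\Sigma(x)$ is an interval $[\alpha,\beta]$. Apply Proposition~\ref{extreme} to constant sequences attaining $\alpha$ and $\beta$. Both limit quotients are $A$, so $f(x)=f([1])\alpha=f([1])\beta$. As $\alpha\le\tau(x)\le\beta$, the claim follows.

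(2) Let $f$ be a rational index map with $f([1])\ne0$. We first replace it by an integer-valued one. Lemma~\ref{pair} gives $\phi:A\to\T_\UHF$ with $\phi_*[1]=([1],f([1]))$. Write $\UHF$ as the closure of an increasing union of unital subalgebras $C_m\cong M_{m!}(\C)$. Then $\T_\UHF$ is the closure of the increasing union of the algebras $\T_m:=\T_{C_m}$, and so it embeds in $\prod\T_m/\bigoplus\T_m$. Weak semiprojectivity gives homomorphisms $\phi_m:A\to\T_m$ converging pointwise to $\phi$. Fix $m$ with $\|\phi_m(1)-\phi(1)\|<1$.

Let $g:K_0(A)\to\Z$ be the second component of
$$(\phi_m)_*:K_0(A)\to K_0(\T_m)=K_0(A^+)\oplus\Z.$$
If $\theta:A\to A^+$ is $\phi_m$ followed by the quotient map, then $g$ is induced by the Cuntz pair $(\phi_m,(\pi\circ\theta)\otimes1)$ over $\K(\Hi)\otimes C_m\cong\K$. So $g$ is an index map. Since $[\phi_m(1)]=[\phi(1)]$ in $K_0(\T_\UHF)$, we have $g([1])=m!\,f([1])\ne0$. By (1), $\tau(x)=g(x)/g([1])$ for all $x$, and we may take $k=|g([1])|$.

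The trace $\tau$ is faithful, so a nonzero projection $p\in A$ of least trace exists and is minimal. If $A$ has real rank zero then so does $pAp$, and having no projections other than $0$ and $p$, it equals $\C p$. A simple unital $C^*$-algebra with a one-dimensional corner is a matrix algebra.

(3) By Example~\ref{indexex}, every homomorphism $K_0(A)\to\Q$ is a rational index map, and one of them is nonzero on $[1]$. By (1) they are all proportional. Hence $K_0(A)\otimes\Q\cong\Q$.
\end{proof}

\begin{theorem}\label{nonunital}
Let $A$ be a simple nonunital weakly semiprojective $C^*$-algebra that has a tracial state and satisfies the UCT. Then $K_0(A)$ is a torsion group and $A\otimes\K$ has no nonzero projections.
\end{theorem}

\begin{proof}
The algebra $A^+$ is weakly semiprojective and satisfies the UCT. Since $A$ is a simple essential ideal, every tracial state of $A^+$ other than the canonical character is faithful. Let $x\in K_0(A)$. If the interval $\Sigma(x)$, formed in $A^+$, has a nonzero endpoint, that endpoint is attained by a faithful trace. Otherwise $\Sigma(x)=\{0\}$, and again an extreme point is attained by a faithful trace. By Proposition~\ref{extreme}, every homomorphism $f:K_0(A^+)\to\Q$ with $f([1])=0$ vanishes at $x$. As $K_0(A^+)=K_0(A)\oplus\Z[1]$, this means that $x$ is torsion. A nonzero projection in a matrix algebra over $A$ would have positive trace, and so a class of infinite order.
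\end{proof}

Neither theorem assumes nuclearity, exactness or any approximation by matrices. The same is true of our last application.

\begin{theorem}\label{groups}
Let $\Gamma$ be a countable group that embeds coarsely in Hilbert space. If the full group $C^*$-algebra $C^*(\Gamma)$ is weakly semiprojective, then $H_{2k}(\Gamma;\Q)=0$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Let $\mu:K_0(B\Gamma)\to K_0(C^*(\Gamma))$ be the assembly map, defined on $K$-homology with compact supports. We use three known facts.
\begin{enumerate}
\item[(a)] For every positive trace $\sigma$ on $C^*(\Gamma)$ we have $\sigma(\mu(z))=\sigma(1)\operatorname{ch}_0(z)$, where $\operatorname{ch}_0$ is the degree zero part of the Chern character. This is the $L^2$-index theorem for the flat Mishchenko bundle \cite{Sch}.
\item[(b)] The natural map $K_0(B\Gamma)\to K_0^{\mathrm{top}}(\Gamma)$ is rationally injective \cite{BCH}.
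\item[(c)] The group $\Gamma$ has a $\gamma$-element \cite{Tu}. Consequently \cite[\S\S5, 8, 9]{MN} there are a separable $C^*$-algebra $B$ satisfying the UCT, with $K_0(B)=K_0^{\mathrm{top}}(\Gamma)$, and classes $D\in KK(B,C^*_r(\Gamma))$ and $\eta\in KK(C^*_r(\Gamma),B)$ such that $D_*$ is the Baum-Connes assembly map and $\eta_*D_*=\mathrm{id}$.
\end{enumerate}
Suppose that $H_{2k}(\Gamma;\Q)\ne0$ for some $k\ge1$. The Chern character is a rational isomorphism, so there is $z\in K_0(B\Gamma)$ of infinite order with $\operatorname{ch}_0(z)=0$. By (a), every tracial state annihilates $x=\mu(z)$. By (b), the image $z'$ of $z$ in $K_0(B)$ has infinite order, and the UCT gives $\kappa\in KK(B,\UHF)$ with $\kappa_*z'\ne0$. Now $f=\kappa_*\circ\eta_*$ is an index map of $C^*_r(\Gamma)$, which is $\pi_\tau(C^*(\Gamma))$ for the canonical trace $\tau$. The image of $x$ in $K_0(C^*_r(\Gamma))$ is $D_*z'$, so $f(x)=\kappa_*z'\ne0$. This contradicts Corollary~\ref{infinitesimal}.
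\end{proof}

\begin{remark}\label{open}
Suppose that $A$ is an infinite-dimensional simple semiprojective $C^*$-algebra with a tracial state. Then $A$ is not MF. By Theorems~\ref{simple} and~\ref{nonunital}, either $A$ fails the UCT, or $K_0(A)$ has rank at most one and $A$ is stably isomorphic to an algebra without nontrivial projections. We have not excluded these two possibilities. In the second, the index pairing carries no information beyond the trace, so our argument has nothing to act on. In the first, index maps may be scarce; Farah \cite{Far} gives a simple $C^*$-algebra with $K_1\cong\Z$ whose odd index pairing vanishes. We also do not know whether Theorem~\ref{poly} holds without its hypotheses of nuclearity or the UCT.
\end{remark}

\end{document}
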